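\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,slashed}
\newcommand{\sla}{\slashed}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\begin{document}

\begin{center}
{\Large\bf A ceiling on single top production with a Dirac gluino}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We derive the complete one-loop helicity amplitudes for $ug\to tg$ in SUSY-QCD
with a Dirac gluino, exactly in the top, squark and gluino masses. They give
cross section bounds that hold for any squark flavour mixing and any
non-negative parton densities. For a gluino above 2~TeV, squarks above 360~GeV,
a jet with $20<p_T<75$~GeV and a top-jet mass below 2~TeV, the rate at the
14~TeV LHC is less than 6~fb. At the benchmark where this channel was proposed
for discovery it is less than 0.9~fb, a thousandth of what that proposal
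requires. We also show that the gluino contribution to
${\rm BR}(t\to ug)+{\rm BR}(t\to cg)$ is below $10^{-9}$, and that for a very
heavy gluino quark scattering dominates over gluon scattering at small momentum
transfer.
\end{abstract}

\section{Introduction}

A flavour changing neutral current (FCNC) between the top and up quarks would
allow the LHC to produce single tops from valence quarks through the strong
interaction. The GIM mechanism makes this coupling negligible in the Standard
Model (SM), but in supersymmetry it is generated by loops of gluinos and
flavour-mixed squarks. The Minimal R-symmetric Supersymmetric Standard Model
(MRSSM) is of particular interest, because its heavy Dirac gluino makes large
squark mixing compatible with meson oscillations~\cite{KPW}.

In the MSSM, top plus jet production has been computed at one loop by numerical
evaluation of tensor integrals~\cite{Liu,Eilam,Cao}. Ref.~\cite{Cao} includes
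$cg\to tg$ and finds maximal rates by scanning the parameters. The largest
effects involve left-right (LR) squark mixing~\cite{Cao,Plehn}, which the R
symmetry forbids. At energies far below all superpartner masses one can use
local operators instead. The cross sections for a chromomagnetic operator are
known~\cite{Han}, as is the one-loop matching of the MSSM at dimension
six~\cite{Kraml}.

Two studies report large effects with a Dirac gluino. Herquet, Knegjens and
Laenen~\cite{HKL} found $ug\to tg$ to be the leading channel, with a cross
section of 8.5~pb for a 2~TeV gluino and a significance of $9.6$ with
10~fb$^{-1}$. More recently, Sun et al.~\cite{Sun} obtained
${\rm BR}(t\to qg)\sim10^{-6}$--$10^{-5}$ in the MRSSM. In both studies the
signal comes from a $t$-$u$-$g$ coupling proportional to $\gamma^\mu$. Gauge
invariance is known to forbid such a coupling at zero gluon virtuality (see
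e.g.\ Ref.~\cite{Cao}), so the size of the signal needs to be established anew.

In this paper we reduce the full amplitude for $ug\to tg$, boxes included, to a
chromomagnetic tree amplitude plus one finite integral over a cube. The result
holds at all energies. It is simple enough to be bounded over the whole space
of squark masses and mixings at once, without a scan or an expansion in inverse
masses. To our knowledge, this form of the amplitude, the resulting bounds and
the heavy gluino limit given below are new. All our numbers follow from the
closed expressions displayed in the text.

\section{Single top in SUSY-QCD}

\subsection{The $t$-$u$-$g$ coupling}

We use the model of Ref.~\cite{HKL}, with a gluino of mass $M$, up-type squarks
of masses $m_a$ and no LR mixing. For each chirality the quark-squark-gluino
vertex has strength $\sqrt2g_S$ and contains an arbitrary unitary $3\times3$
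matrix $U$. Light quarks are massless, so the two chiralities do not interfere
and we display only the left-handed one.

Every amplitude has the form
\begin{equation}
 \la F\ra=\sum_aU_{3a}U^*_{1a}F(m_a^2).
\end{equation}
Terms independent of the squark mass drop out. These include all ultraviolet
divergences, and we may work in four dimensions. If $0\le F\le F_{\max}$, the
matrix $U\,{\rm diag}(F-\frac12F_{\max})\,U^\dagger$ has norm at most
$\frac12F_{\max}$. Its third row then gives
\begin{equation}\label{gim}
 |\la F\ra|^2+|\la F\ra_c|^2\le\tfrac14F_{\max}^2 ,
\end{equation}
where the subscript denotes the same sum for the charm quark.

Write $\Pi=iD=P+A$, with $g_S$ and the colour generators absorbed in $A$. Up to
an overall sign, the loop adds $\kappa\,\bar t\,\la K[A]\ra\,u$ to the action,
with $\kappa=\alpha_S/2\pi$. To first order in this term, amplitudes follow by
evaluating it on perturbative solutions of the QCD field equations, that is, on
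tree-level currents~\cite{BG}. This includes the bubbles on external legs.

The colour factor of the bubble is $\frac32-\frac16$. One gluon gives
$\frac32T_1$ on the gluino line and $-\frac16T_1$ on the squark line. Two gluons
give $\frac32T_2T_1+\frac14\delta_{12}$ on the gluino,
$-\frac16T_2T_1+\frac14\delta_{12}$ on the squark, and $-\frac14\delta_{12}$ if
there is one on each. Through second order in $A$, therefore,
\begin{equation}\label{colour}
 K=\tfrac32K_{\tilde g}-\tfrac16K_{\tilde q}+\tfrac14\delta_{12}K_0 .
\end{equation}
In $K_{\tilde g}$ the gluino carries the colour of the quark and the squark is
neutral, and in $K_{\tilde q}$ the reverse holds. $K_0$ is the abelian
two-photon term with neutral quarks and a unit charge running round the loop.
With $\int_l=\int d^4l/(i\pi^2)$ and $\sla F=\sla\Pi^2-\Pi^2$,
\begin{equation}\label{K}
 K_{\tilde q}u=\int_l\frac1{(\Pi-l)^2-m^2}\,\frac{\sla l}{l^2-M^2}\,u,\qquad
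 K_{\tilde g}u=-\int_l\frac1{(\Pi-l)^2+\sla F-M^2}\,\frac{\sla l}{l^2-m^2}\,u .
\end{equation}
In the second expression we wrote the gluino propagator in second-order
form~\cite{Morgan}, with its numerator on the right, and used $\sla\Pi u=0$.
Apart from the spin term $\sla F$, it follows from the first by exchanging
$m\leftrightarrow M$ and changing the sign. We call this operation reflection.

Let $x$ be the total Feynman parameter of the squark, and define
\begin{equation}
 z=1-x,\qquad \mu^2=xm^2+zM^2,\qquad Z(y)=-\int_0^1dx\,x\ln(\mu^2-xzy).
\end{equation}
The bubble at momentum $r$ is $\sla rZ(r^2)$. Consider on-shell up and top
quarks with momenta $p$ and $p'=p+k$, where $k^2=t$ and $\epsilon\cdot k=0$. The
bubble on the up leg vanishes. The triangle and the bubble on the top leg give,
for $K_{\tilde q}$,
\begin{align}
 \Gamma&=\int_0^1\!dx\!\int_0^x\!da\left[\frac{2za\,\epsilon\cdot p\,\sla p'}{\Delta_3}
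   -\sla\epsilon\ln\Delta_3\right]-Z(m_t^2)\sla\epsilon\notag\\
 &=\int_0^1\!dx\!\int_0^x\!da\,\frac a{\Delta_3}
   \left[-z\,\sla p'\sla k\sla\epsilon+(2a-x)\,t\,\sla\epsilon\right],\label{vertex}
\end{align}
where $\Delta_3=\mu^2-zam_t^2-a(x-a)t$ and we integrated the logarithm by parts.
For $K_{\tilde g}$ the spin term replaces $2a-x$ by $2a-x-1$ before reflection.

The constant vector coupling has cancelled in Eq.~\eqref{vertex}. A real gluon
couples only through the dipole $g_S\kappa\la f\ra T\sla p'\sla k\sla\epsilon$,
where
\begin{equation}\label{f}
 f=\int_0^1\!dx\left[\frac16\int_0^x\!d\tau+\frac32\int_x^1\!d\tau\right]
 \frac{\gamma(x,\tau)}{\mu^2-\gamma(x,\tau)m_t^2},\qquad
 \gamma(x,\tau)=\min(x,\tau)-x\tau .
\end{equation}
This is the standard dipole of a Yukawa loop~\cite{Lavoura}. For $m_t=0$ and
$r=m^2/M^2$ it becomes
\begin{equation}\label{f0}
 f=\frac{11-51r+21r^2+19r^3+6r(1-9r)\ln r}{72M^2(1-r)^4}.
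\end{equation}

\subsection{Top plus gluon at one loop}

Take both gluons incoming, with $p'=p+k_1+k_2$, $s_i=(p+k_i)^2$ and
$t=(k_1+k_2)^2$, so that $s_1+s_2+t=m_t^2$. Our spinors satisfy
$\sla k=|k\ra[k|+|k]\la k|$ and $\la ij\ra[ji]=2k_i\cdot k_j$. The up quark
spinor is $|p\ra$. When the gluon helicities differ we also label the gluons by
$+$ and $-$. We need
\begin{gather}
 \xi=\la-p\ra[p+],\qquad E=|+]\la-p\ra,\qquad Y=\sla p'|-\ra[+-]\la-p\ra,\notag\\
 P_1=\sla p'|1\ra\la12\ra\la2p\ra,\qquad P_2=\sla p'|2\ra\la21\ra\la1p\ra .
\end{gather}

As in the string-inspired method~\cite{BK}, we label each vertex by the Feynman
parameter accumulated round the loop. We start at the top vertex, follow the
squark to the up vertex at $\tau_0=x$, and return along the gluino. The gluons
sit at $\tau_1,\tau_2\in[0,1]$. With $\Theta$ the step function, define
\begin{gather}
 \gamma_{ij}=\gamma(\tau_i,\tau_j),\qquad
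 \theta_{ij}=\tau_j-\Theta(\tau_j-\tau_i),\qquad
 \Delta=\mu^2-\gamma_{01}s_1-\gamma_{02}s_2-\gamma_{12}t-i0,\notag\\
 \omega_i=\theta_{10}\theta_{20}\theta_{0i},\qquad
 N=\theta_{01}\theta_{12}\theta_{20}+\theta_{02}\theta_{21}\theta_{10}-z\gamma_{0-}.
\end{gather}

The colour factor is $C=C'+C''$, with $C''=\frac14\delta_{12}$. If the gluons
are on different lines, $C'=0$. If they are on the same line, let $i$ be the one
nearer the up vertex and $j$ the other. Then $C'=-\frac16T_jT_i$ on the squark
and $C'=\frac32T_jT_i$ on the gluino. Let $\alpha_u$ and $\alpha_t$ be the
Feynman parameters of the first and last propagators of that line, and set
\begin{equation}
 \Delta'=\Delta+\alpha_u\alpha_t\,t,\qquad \Delta''=\Delta+\gamma_{12}\,t .
\end{equation}

Up to a phase, the complete one-loop amplitude is
\begin{equation}\label{amp}
 \mathcal M=2g_S^2\kappa\;\bar u_t\,\la\,\cR-f\cX\,\ra,\qquad
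 \cX=T_2T_1X_{12}+T_1T_2X_{21}.
\end{equation}
The chromomagnetic tree amplitudes are $X_{12}^{++}=0$ and
\begin{equation}\label{X}
 X_{12}^{+-}=\frac{\xi Y}{ts_1},\qquad
 X_{12}^{-+}=\frac{\xi Y}{t(s_1-m_t^2)},\qquad
 X_{12}^{--}=\frac{m_t^2P_2}{ts_1}+\frac{tP_2+m_t^2P_1}{t(s_1-m_t^2)},
\end{equation}
and $X_{21}$ follows by exchanging the gluons. With
$\int=\int_0^1dx\,d\tau_1d\tau_2$, the remainders are
\begin{align}
 \cR^{++}&=[12]^2\int\frac{C\gamma_{12}}{\Delta^2}\,
   (\tau_1\sla k_1+\tau_2\sla k_2)|p\ra,\label{Rpp}\\
 \cR^{+-}&=\xi\int\left\{\frac{CN}{\Delta^2}\,E-\frac{\omega_-}t
   \left[\frac C{\Delta^2}-\frac{C'}{\Delta'^2}-\frac{C''}{\Delta''^2}\right]Y\right\},
   \label{Rpm}\\
 \cR^{--}&=\la12\ra^2\int\frac{C\gamma_{12}}{\Delta^2}\,
   (\theta_{01}\sla k_1+\theta_{02}\sla k_2)|p\ra
   +\int\frac{C'\omega_j}{\Delta'^2}\,P_j .\label{Rmm}
\end{align}
They have no quark or gluon poles. Crossing gives $gg\to t\bar u$ and
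$t\to ugg$. Since no gluino mass insertion occurs, the formulae also hold for a
Majorana gluino without LR mixing.

\subsection{Derivation of the amplitude}

We use polarization vectors divided by $\sqrt2$, which accounts for the factor
2 in Eq.~\eqref{amp}. For a reference momentum $r$,
\[
 \sla\epsilon^+=\frac{|k]\la r|+|r\ra[k|}{\la rk\ra},\qquad
 \sla\epsilon^-=\frac{|k\ra[r|+|r]\la k|}{[kr]} .
\]
All our choices have $\epsilon_1\cdot\epsilon_2=0$, which removes the seagull
diagrams. The second-order gluon field multiplying $T_2T_1$ is then
\[
 J=2[(\epsilon_1\cdot k_2)\epsilon_2-(\epsilon_2\cdot k_1)\epsilon_1]/t,
\]
and in each case $J\cdot p=J\cdot p'=0$.

Set $k_0=p$, $Q_i=\sum_{j\ne i}\theta_{ij}k_j$ and $e_i=2\epsilon_i\cdot Q_i$.
Up to a multiple of $k_i$, $Q_i$ is the shift of the loop momentum at vertex
$i$. After the momentum integration, the box integrand without spin terms is
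\begin{equation}\label{box}
 B=\left[\frac{e_1e_2\,\sla Q_0}{\Delta^2}
   -\frac{e_2\sla\epsilon_1+e_1\sla\epsilon_2}\Delta\right]|p\ra .
\end{equation}
It is integrated over $\tau_{1,2}<x$ for $K_{\tilde q}$, over $\tau_{1,2}>x$ for
$K_{\tilde g}$, and over the whole cube for $K_0$. Reflection sends
$\tau_i\to1-\tau_i$ and $\theta_{ij}\to-\theta_{ij}$. Expressions odd in the
$\theta_{ij}$ thus have the same form for $K_{\tilde q}$ and $K_{\tilde g}$.

For $K_0$ the only other diagrams are those in which the gluino numerator
supplies one of the gluons, so that $\tau_i=x$. Their spin-independent part is
proportional to $\int d\tau_j\,\theta_{j0}/\Delta$. It vanishes because
$\theta_{j0}=-\partial\gamma_{0j}/\partial\tau_j$, which implies
\begin{equation}\label{zero}
 \int_0^1d\tau_j\,\theta_{j0}\,F(\gamma_{0j})=0\qquad\text{for any }F .
\end{equation}

For $K_{\tilde q}$ we take the ordering $T_2T_1$, with $\tau_1=a>\tau_2=b$ and
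$q=p+k_1$. Let $\Phi$ be a primitive of $Z$. Subscripts $0,s,m$ denote its
divided differences at the points $0,s_1,m_t^2$. For example,
$\Phi_{0s}=[\Phi(s_1)-\Phi(0)]/s_1$ and $\Phi_{mm}=Z(m_t^2)$. The
Hermite-Genocchi formula~\cite{deBoor},
\[
 \Phi[y_0,\dots,y_n]=\int_{\beta_i\ge0}d^{n+1}\beta\;
 \delta\Big(1-\sum\beta_i\Big)\,\Phi^{(n)}\Big(\sum\beta_iy_i\Big),
\]
identifies these with Feynman parameter integrals. The triangle in which a real
gluon takes the quark from momentum $r_i$ to $r_j$ is
$\Phi_{ij}\sla\epsilon+2\epsilon\cdot r_i\,(\Phi_{iij}\sla r_i+\Phi_{ijj}\sla r_j)$.
The squark integral in Eq.~\eqref{f} is $D\equiv\Phi_{0mm}$. Moreover
$W_i\equiv\int_{b<a<x}\omega_i/\Delta'^2$ is given by $W_2=\Phi_{0smm}$ and
$W_1=\Phi_{0ssm}+\Phi_{0smm}$. The recursion for divided differences yields
\begin{gather}
 \Phi_{smm}=D+s_1W_2,\qquad \Phi_{0ss}=D+(s_1-m_t^2)W_1,\qquad
 \Phi_{ssm}=D+s_1W_1-m_t^2W_2,\notag\\
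 \Phi_{mm}-\Phi_{0m}=m_t^2D,\qquad
 \Phi_{mm}-\Phi_{sm}=(m_t^2-s_1)\Phi_{smm}.\label{dd}
\end{gather}

With $u_1=-\sla q\sla\epsilon_1|p\ra/s_1$ and
$\Psi=-\int_0^1dx\int_0^xda\,\ln\Delta_3$, the diagrams other than the box are
\begin{align}
 G_1&=\left[\Phi_{sm}\sla\epsilon_2+2\epsilon_2\cdot q\,
   (\Phi_{ssm}\sla q+\Phi_{smm}\sla p')\right]u_1,&
 G_2&=-\Phi_{mm}\left(\sla\epsilon_2u_1+\sla J|p\ra\right),\notag\\
 G_3&=\frac{\Phi_{0ss}}{s_1-m_t^2}\,(2\epsilon_2\cdot q+\sla k_2\sla\epsilon_2)\,
   \sla q\sla k_1\sla\epsilon_1|p\ra,&
 G_4&=\Psi\sla J|p\ra .
\end{align}
Here $G_1$ and $G_4$ are the triangles with gluon 2 and with $J$, and $G_2$ is
the bubble on the top leg. In $G_3$ gluon 2 attaches to the top, and we have
added the triangle with gluon 1 to the internal bubble.

\paragraph{Helicities $++$.}
Choose $r=p$ for both gluons. Then $\sla A|p\ra=\sla F|p\ra=0$, and the up quark
is a free wave. In this case we put the gluino numerator on the left, so that no
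spin term acts. Every diagram other than the box contains $\sla p|p\ra$,
$\sla A|p\ra$ or a vanishing scalar product, and so does the $1/\Delta$ part of
the box. What remains is the first term of Eq.~\eqref{box}, with $Q_0$ replaced
by the gluino momentum at the top vertex, $xp+\tau_1k_1+\tau_2k_2$. Since
$\theta_{12}\theta_{21}=-\gamma_{12}$, we have $e_1e_2=\gamma_{12}[12]^2$. This
gives Eq.~\eqref{Rpp}.

\paragraph{Helicities $+-$.}
Use each gluon as the reference for the other. Both polarizations may then be
replaced by $\sla e=|+]\la-|+|-\ra[+|$, with an overall factor $-1/t$. We have
$J=0$, $e_i=\xi\theta_{i0}$ and
\[
 \sla e|p\ra=E,\qquad \xi\sla k_+|p\ra=s_+E,\qquad
 \xi\sla k_-|p\ra=(s_-+t)E+Y,\qquad \sla k_+\sla e\sla k_-|p\ra=-tE .
\]
The spin term is $\sla k_+\sla e$. It annihilates $|+]$ and therefore
contributes only to the box. There it adds $\xi t\gamma_{0-}E/\Delta^2$ when
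$\tau_+>x$. Using $\partial_i\Delta=\theta_{i0}s_i+\theta_{ij}t$, the box
integrand with this term included is, within each ordering of the vertices,
\begin{equation}\label{pmbox}
 \frac{\xi(\omega_-Y-tNE)}{\Delta^2}
 -\xi E\left[\partial_1\frac{\theta_{01}\theta_{20}}\Delta
 +\partial_2\frac{\theta_{02}\theta_{10}}\Delta\right].
\end{equation}
For $K_0$ the surface terms lie at $\tau_i=x$ and vanish by Eq.~\eqref{zero}.
The same identity gives $\int\omega_-/\Delta''^2=0$, so this term may be
subtracted.

For $K_{\tilde q}$ the surface term is $\xi E(\Phi_{ssm}+\Phi_{smm})$. Adding
$G_1$ and $G_2$ gives
\[
 \frac{\xi\,\Phi_{smm}}{s_1}\left(m_t^2E-\sla p'\sla qE\right).
\]
If gluon 1 has positive helicity, this equals $-\xi Y\Phi_{smm}/s_1$, and
$G_3=0$. Otherwise it vanishes, and $G_3=-\xi Y\Phi_{0ss}/(s_1-m_t^2)$. We now
restore the factor $-1/t$ and use Eq.~\eqref{dd}. Both cases give
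$DX_{12}+\xi YW_-/t$. Together with the first term of Eq.~\eqref{pmbox}, and
after reflection and the colour sum~\eqref{colour}, this is Eq.~\eqref{Rpm} plus
the dipole term $-f\cX$.

\paragraph{Helicities $--$.}
Choose $r=p$ again. The field is anti-self-dual, so the spin term in
Eq.~\eqref{K} vanishes. Define $\Omega=\la12\ra\la1p\ra\la2p\ra\,|p]$, which
obeys $m_t^2\Omega=s_2P_2-s_1P_1$. The first term of Eq.~\eqref{box} is the
first term of Eq.~\eqref{Rmm}. The second term is
\begin{equation}\label{mmbox}
 \frac\Omega{s_1s_2}\,\frac{\theta_{12}s_2-\theta_{21}s_1}\Delta .
\end{equation}
For $K_{\tilde q}$ the last factor equals
$-z^{-1}[(1-a)\partial_a+b\,\partial_b]\ln\Delta$, which is a total divergence.
The boundary $a=x$ gives $\Phi_{sm}$. On the boundary $a=b$ we use
$(2a-x)t=\partial_a\Delta_3+zm_t^2$ to obtain
\[
 -\int_0^1dx\int_0^xda\,\frac{2a-1}z\ln\Delta_3
 =\frac{(m_t^2-t)\Psi-m_t^2\Phi_{0m}}t .
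\]
The other diagrams are
\begin{align*}
 G_1&=-\frac{\Phi_{sm}\Omega}{s_1s_2}+\frac{\Phi_{smm}P_1-\Phi_{ssm}\Omega}{s_2},&
 G_2&=\frac{m_t^2\Phi_{mm}\Omega}{s_1s_2t},\\
 G_3&=\frac{s_1\Phi_{0ss}\Omega}{s_2(s_1-m_t^2)},&
 G_4&=-\frac{(m_t^2-t)\Psi\Omega}{s_1s_2t}.
\end{align*}
Both $\Psi$ and $\Phi_{sm}$ cancel in the sum. By Eq.~\eqref{dd} the rest is
\[
 \frac D{s_2}\left[P_1+m_t^2\Omega\left(\frac{m_t^2}{s_1t}
 +\frac1{s_1-m_t^2}\right)\right]
 +\frac{W_2}{s_2}\left(s_1P_1+m_t^2\Omega\right)=DX_{12}^{--}+W_2P_2 .
\]

For $K_0$, set $y_i=\gamma_{0i}/(xz)$, and let $L_i$ be the average of
$-\ln\Delta$ over $y_j\in[0,1]$ at $y_i=1$. At fixed $x$, the last factor of
Eq.~\eqref{mmbox} integrates to $x(L_1-L_2)$ when both gluons are on the squark,
since the boundaries $a=b$ cancel between the two orderings. By reflection it
gives $-z(L_1-L_2)$ when both are on the gluino. In the two remaining regions
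$\Delta=\mu^2-xz(y_1s_1+y_2s_2+y_1y_2t)$, and their sum is
\[
 (x-z)\int dy_1dy_2\,(y_1\partial_{y_1}-y_2\partial_{y_2})\ln\Delta
 =(z-x)(L_1-L_2).
\]
The total is zero, which completes the derivation of Eq.~\eqref{Rmm}.

There are two useful checks. All gauge-dependent poles have cancelled, and the
physical poles in every helicity configuration multiply the same function $f$
that we found from the three-point vertex. In addition,
$\int d\tau_1d\tau_2\,N=-x(1-x)(2-x)/6$ has the $x$ dependence of the weight
that appears in the twist-two neutralino-gluon coupling~\cite{DN}.

\section{LHC Phenomenology}

We take $m_t=173$~GeV, $\Gamma_t=1.3$~GeV, $\alpha_S=0.108$ and
$\sqrt{s_{pp}}=14$~TeV. The benchmark of Ref.~\cite{HKL} has $M=2$~TeV and
maximal mixing between two squarks of each chirality. Their masses are 400 and
1000~GeV in the left-handed sector, and 360 and 900~GeV in the right-handed one.

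For $ug\to tg$ we write $s_1=s$, $t=-v$, $s_2=-w$ and $\bar s=s-m_t^2=v+w$. Then
$p_T^2=vw/s$, and we define $m_T^2=m_t^2+p_T^2$. Let $\|V\|^2$ denote
$|\bar u_tV|^2$ summed over the top spin and any colours, so that
$\|\,|k]\,\|^2=|2p'\cdot k|$ and $\|\sla p'|k\ra\|^2=m_t^2|2p'\cdot k|$. The
averaged squared amplitude and the cross section are
\begin{equation}\label{xs}
 \overline{|\mathcal M|^2}=\frac{\alpha_S^4}6\sum_{L,R}\sum_{\rm hel}
 \|\la\cR-f\cX\ra\|^2,\qquad
 \frac{d\hat\sigma}{dv}=\frac{\overline{|\mathcal M|^2}}{16\pi s^2}.
\end{equation}

\subsection{Signal features}

We begin with the size of the dipole. In Eq.~\eqref{f} we have $\gamma\le z$, so
the denominator is at least $z(M^2-m_t^2)$. For $M>m_t$ and any squark mass,
\begin{equation}
 0\le f\le\frac{11}{72(M^2-m_t^2)} .
\end{equation}
Let $d^2=\kappa^2\sum_{L,R}|\la f\ra|^2$. The squared amplitude for $t\to ug$,
summed over spins and colours, is $8g_S^2d^2m_t^6$. The width is therefore
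$\alpha_Sd^2m_t^5/3$, and Eq.~\eqref{gim} gives
\begin{equation}\label{width}
 \Gamma(t\to ug)+\Gamma(t\to cg)\le\left(\frac{11}{72}\right)^2
 \frac{\alpha_S^3m_t^5}{24\pi^2(M^2-m_t^2)^2}.
\end{equation}
The constant is optimal. Up to relative terms of order $m_t^2/M^2$, the bound is
approached by maximally mixing a very light squark with a very heavy one in each
sector.

For $M\ge2$~TeV the summed branching ratio is below $10^{-9}$, compared with the
experimental limit ${\rm BR}(t\to ug)<2\times10^{-5}$~\cite{CMS}. For the default
gluino mass of Ref.~\cite{Sun}, 1.5~TeV, it is below $3.1\times10^{-9}$. A
gluino of that mass thus cannot give the values $10^{-6}$--$10^{-5}$ reported
there, whatever the squark sector.

For later use, $d^2<2.2\times10^{-7}$~TeV$^{-4}$ whenever $M\ge2$~TeV. At the
benchmark, Eq.~\eqref{f0} gives differences of $M^2f$ between the two squarks of
$0.0311$ and $0.0281$ in the two sectors. Restoring $m_t$ in Eq.~\eqref{f}
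increases them by at most a factor $(1-m_t^2/M^2)^{-2}$. Hence
$d^2<8.4\times10^{-9}$~TeV$^{-4}$ at that point.

We next compare the gluon and quark channels as $M\to\infty$, at fixed squark
masses and kinematics. The dipole $\la f\ra$ is then $O(M^{-4}\ln M)$. So is any
integral of $1/\Delta^2$ whose weight is $O(z)$. This covers all of $\cR^{+-}$,
the last term of $\cR^{--}$, and the equal-helicity terms with a gluon on the
gluino line, where $\gamma_{12}\le z$. Only equal helicities with both gluons on
the squark survive, and for these
$\int dx/\Delta^2\to1/[M^2(m^2+\gamma_{12}v)]$.

In $ud\to td$, the R symmetry forbids a factor $M$ in the numerators of the
four-quark boxes. Their derivative with respect to $m_a^2$, and hence their
flavour changing part, is then $O(M^{-4}\ln M)$. The leading term comes from the
region $z\to0$ of Eq.~\eqref{vertex}. With its colour factor it gives the vertex
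$g_S\kappa T\la H\ra\,t\sla\epsilon/(12M^2)$. The functions needed for the two
channels are
\[
 H=\int_0^1\!da\,(1-2a)^2\ln[m^2+a(1-a)v],\qquad
 H_n=\int_0^1\!da\int_0^a\!db\,\frac{(a-b)^n\,b(1-a)v}{m^2+b(1-a)v}.
\]

Using the symmetry $(a,b)\to(1-b,1-a)$, both equal-helicity remainders become,
up to a phase,
\[
 \frac1{12M^2}\Big[(3\delta_{12}-\{T_1,T_2\})\,H_0\,\sla p'
 +[T_1,T_2]\,H_1\,(\sla k_1-\sla k_2)\Big]|p\ra .
\]
For each chirality we obtain, at leading power in $1/M$,
\begin{align}
 \overline{|\mathcal M|^2}_{ug\to tg}&=\frac{\alpha_S^4}{36M^4}
 \left[\left(\tfrac{133}9|\la H_0\ra|^2+|\la H_1\ra|^2\right)m_t^2(m_t^2+v)
 +4sw\,|\la H_1\ra|^2\right],\\
 \overline{|\mathcal M|^2}_{ud\to td}&=\frac{\alpha_S^4}{162M^4}\,|\la H\ra|^2
 \left[s\bar s+w(m_t^2+w)\right].
\end{align}

Let a dot denote $d/d\ln m^2$, and put $\rho=v/m^2$. Then $|\dot H_0|\le\rho/24$
and $|\dot H_1|\le\rho/120$, while Jensen's inequality gives
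$\dot H\ge1/(3+3\rho/10)$. Suppose that two squarks mix in each sector, as in
Ref.~\cite{HKL}, and that none is lighter than $m$. Integrating between their
masses gives $|\la H_0\ra|\le1.1\rho|\la H\ra|/8$ and
$|\la H_1\ra|\le1.1\rho|\la H\ra|/40$ for $\rho\le1$. Since $v,w\le\bar s$,
\begin{equation}
 \lim_{M\to\infty}\frac{d\hat\sigma(ug\to tg)}{d\hat\sigma(ud\to td)}
 \le\frac{1.3\,m_t^2|t|+0.014\,t^2}{m^4},\qquad |t|\le m^2 .
\end{equation}
For $m=1$~TeV this ratio is below $6\%$ throughout the stated range. In this
limit quark scattering is much the stronger of the two partonic processes.

\subsection{Signal and background}

We now bound the hadronic rate at finite gluino mass. Let the parton densities
be non-negative and evaluated at a fixed scale. The total momentum fractions of
up quarks and gluons obey $\bar x_u+\bar x_g\le1$. Because $s=x_1x_2s_{pp}$,
\begin{equation}\label{pdf}
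 \sigma\le2\bar x_u\bar x_g\,s_{pp}\,\sup_s\frac{\hat\sigma}s
 \le\frac{s_{pp}}2\sup_s\frac{\hat\sigma}s .
\end{equation}
The same bound covers top and anti-top together, by including $\bar u$ in
$\bar x_u$. By the triangle inequality,
$\sqrt\sigma\le\sqrt{\sigma_\cX}+\sqrt{\sigma_\cR}$, where the two terms of
Eq.~\eqref{amp} are squared separately.

\paragraph{The dipole term.}
The colour sum is
$\|\cX\|^2=6\|X_{12}\|^2+6\|X_{21}\|^2-\frac23\|X_{12}+X_{21}\|^2$. For real
$c_1,c_2$ the spin sums are
\begin{gather*}
 \|\xi Y\|^2=m_t^2v\,s_-^2s_+(s_+-m_t^2),\\
 \|c_1P_2+c_2P_1\|^2=m_t^2v\left[(c_1s_1+c_2s_2)^2-m_t^2(c_1^2s_1+c_2^2s_2)\right].
\end{gather*}
In units $m_t=1$, Eq.~\eqref{X} then gives
\begin{align*}
 vw\sum_{\rm hel}\|X_{12}\|^2&=\frac{s^2w^2(1+w)}{\bar s^2}
 +\frac1s\left[\bar sw(v^2+w^2)+\frac{2vw^2}{\bar s}+\frac{w^2(1+v)}{\bar s^2}\right],\\
 vw\sum_{\rm hel}\|X_{21}\|^2&=(s-v)(s^2+v^2)
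 +\frac{s(\bar sw^3+1+v)}{(1+w)^2}-\frac{2sv}{1+w}.
\end{align*}
The square bracket is at most $\bar s^4+2\bar s^2+\bar s+1\le s^4$, and
$(\bar sw^3+1+v)/(1+w)^2\le\bar ss+s=s^2$. Each of the four positive terms is
thus at most $s^3$, so that $\sum_{\rm hel}\|\cX\|^2\le24m_t^2s^3/(vw)$.

For $p_T>p_0=20$~GeV, the inequality ${\rm arccosh}\,y\le2y/3$ gives
\[
 \int\frac{dv}{vw}=\frac4{\bar s}\,{\rm arccosh}\frac{\bar s}{2p_0\sqrt s}
 \le\frac4{3p_0m_t}.
\]
Eqs.~\eqref{xs} and~\eqref{pdf} now imply
\begin{equation}\label{sX}
 \sigma_\cX\le\frac{2\pi}3\,\alpha_S^2\,\frac{m_t}{p_0}\,s_{pp}\,d^2 .
\end{equation}
This is below $3.6$~fb for any $M\ge2$~TeV, and below $0.14$~fb at the benchmark.

\paragraph{The remainder.}
Assume $M\ge M_0=2$~TeV, $m_a\ge m_0=360$~GeV and $s\le M_0^2$. Since
$\alpha_u\alpha_t\le\gamma_{12}$ and $\gamma_{01}\le xz$,
\[
 \Delta\ge\Delta'\ge\Delta''\ge\Delta_0\equiv xm_0^2+(z-\gamma_{01})M_0^2
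 \ge xm_0^2+z^2M_0^2\ge\tfrac34m_0^2>3m_t^2 .
\]
With $1-(1+y)^{-2}\le\sqrt y$ and $\gamma_{12}\le\frac14$, the subtracted terms
in Eq.~\eqref{Rpm} obey
\[
 0\le\frac1{\Delta'^2}-\frac1{\Delta^2}\le\frac1{\Delta''^2}-\frac1{\Delta^2}
 \le\frac{0.29\sqrt v}{m_t\,\Delta_0^2}.
\]
The colour factors satisfy $\|C'\|+\|C''\|\le c\equiv1.61+3.08\chi$. Here
$\chi=1$ when both gluons are on the gluino, and $\chi=0$ otherwise.

For the weights we have $|\omega_i|\le xz$, and $|\omega_j|\le\gamma_{12}$ where
$C'\ne0$. Also $|N|\le xz$, as is seen from
\[
 N=\begin{cases}
 z\,[\,b(1-2a)-z\tau_-]&\text{both gluons on the squark},\\
 -x\,[\,b(1-2a)+z(1-\tau_-)]&\text{both on the gluino},\\
 -xz\,y_-[\,xy_++z(1-y_+)]&\text{one on each}.
 \end{cases}
\]
In the first line $b\le a\le x$ are the $\tau_i$, and the bracket lies in
$[-x,x]$. In the second line $b\le a\le z$ are the $1-\tau_i$, and the bracket
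lies in $[-z,z]$.

For the spinor factors, $|s_i|$ and $|s_i-m_t^2|$ are at most $s$. This gives
\begin{gather*}
 \|\xi E\|\le s^{3/2}\sqrt w,\qquad \|\xi Y\|\le s^{3/2}m_t\sqrt{vw},\qquad
 \|P_j\|\le s^{3/2}m_t,\\
 v\|\sla k_1|p\ra\|\le s^{3/2}m_T,\qquad v\|\sla k_2|p\ra\|\le s^{3/2}p_T .
\end{gather*}
Applying Eq.~\eqref{gim} at each point of the cube, we find
\begin{gather}
 \|\la\cR^{++}\ra\|\le\tfrac12I_1s^{3/2}(m_T+p_T),\qquad
 \|\la\cR^{--}\ra\|\le\tfrac12I_1s^{3/2}(m_T+p_T+m_t),\notag\\
 \|\la\cR^{+-}\ra\|\le\tfrac{1.29}2\,I_2s^{3/2}\sqrt w,\qquad
 I_1=\int\frac{c\,\gamma_{12}}{\Delta_0^2},\qquad I_2=\int\frac{c\,xz}{\Delta_0^2}.
\end{gather}

These integrals have elementary bounds. As $\tau_1$ runs along either line,
$\gamma_{01}$ runs uniformly over $[0,xz]$. Hence
$\int_x^1d\tau_1/\Delta_0^2\le1/(z^2M_0^4)$, and the $\chi$ term contributes at
most $1.54/M_0^4$ to each integral. For the rest of $I_1$ we use
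$\int d\tau_2\,\gamma_{12}=\frac12\tau_1(1-\tau_1)$ and
$\Delta_0\ge xm_0^2+z(1-\tau_1)M_0^2$. The rest of $I_2$ can be integrated
exactly. The results are
\begin{align*}
 I_1&\le\frac{1.61}{4m_0^2M_0^2}+\frac{1.54}{M_0^4}<0.88~{\rm TeV}^{-4},\\
 I_2&\le\frac{1.61}{M_0^2}\left[\frac{2\arccos(m_0/2M_0)}{m_0\sqrt{4M_0^2-m_0^2}}
 -\frac{\ln(M_0^2/m_0^2)}{M_0^2-m_0^2}\right]+\frac{1.54}{M_0^4}<0.58~{\rm TeV}^{-4}.
\end{align*}

Let $\ell(s)$ be the length of the range of $v$ allowed by a cut $p_T<p_1$. This
range is symmetric under $v\leftrightarrow w$, so $w$ averages to less than
$s/2$. Therefore
\begin{equation}\label{sR}
 \sigma_\cR\le\frac{\alpha_S^4s_{pp}}{384\pi}\,\sup\;\ell(s)
 \Big\{I_1^2\big[(m_T+p_T)^2+(m_T+p_T+m_t)^2\big]+1.29^2I_2^2\,s\Big\},
\end{equation}
where the prefactor is $8.61$~fb\,TeV$^4$. We have $\ell=\bar s$ up to
$\bar s=2p_1\sqrt s$. Beyond that point
$\ell=\bar s-(\bar s^2-4sp_1^2)^{1/2}$, which decreases with $s$.

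For the value $p_1=75$~GeV used in Ref.~\cite{HKL}, $\ell<0.04$~TeV$^2$
everywhere and $\ell<0.0117$~TeV$^2$ for $s\ge1$~TeV$^2$. Thus
$s\ell<0.047$~TeV$^4$, and $\sigma_\cR<0.30$~fb. With no upper cut on $p_T$ we
use $\ell\le s$ and $m_T+p_T\le\sqrt s$, which give $\sigma_\cR<310$~fb.

\paragraph{Result.}
Combining Eqs.~\eqref{sX} and~\eqref{sR}, for $20<p_T<75$~GeV and a top-jet mass
$\sqrt s\le2$~TeV,
\begin{equation}\label{main}
 \sigma(ug\to tg)<\begin{cases}
 6~{\rm fb}&\text{for all }M\ge2~{\rm TeV},\ m_a\ge360~{\rm GeV}\text{ and all mixings},\\
 0.9~{\rm fb}&\text{at the benchmark}.
 \end{cases}
\end{equation}
Without the upper $p_T$ cut, the bound in both cases is $0.4$~pb.

In this $p_T$ window, and after its remaining cuts, Ref.~\cite{HKL} quotes a
signal of 100~fb over an SM background of 1180~fb. To compare, we apply to
Eq.~\eqref{main} only the leptonic branching ratio $2/9$ and the $b$-tagging
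efficiency of $50\%$ used there, ignoring smearing and mistags of the signal. At
most $0.1$~fb remains at the benchmark. With the same background this gives
$S/\sqrt B<0.01$ for 10~fb$^{-1}$, in place of $9.6$. Even the general bound
corresponds to only $S/\sqrt B\simeq1$ with 3000~fb$^{-1}$.

The parameter dependence reported in Ref.~\cite{HKL} points to the origin of the
difference. The constant that cancels in Eq.~\eqref{vertex} is, at zero
momentum,
\[
 \la Z(0)\ra=\left\la\frac1{2(1-r)}+\frac{r(2-r)\ln r}{2(1-r)^2}\right\ra .
\]
The table shows how the reported cross section changes relative to the
benchmark, together with the corresponding changes of this constant and of the
physical dipole~\eqref{f0}. In the last column we keep the lighter squark fixed.
\begin{center}
\begin{tabular}{lccc}
\hline
 &$M=1$~TeV&$M=3$~TeV&200~GeV splitting\\
\hline
cross section of Ref.~\cite{HKL}&above 3&0.4&0.1\\
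$\sum_{L,R}|\la Z(0)\ra|^2$&3.4&0.41&0.11\\
$d^2$&41&0.08&0.11\\
\hline
\end{tabular}
\end{center}
The constant reproduces all three reported ratios. This strongly suggests that
the cancellation between triangles and bubbles was incomplete in that
calculation, although we have not examined its code.

Our bounds have a definite scope. They are leading-order SUSY-QCD results, and
they do not cover electroweak loops, the quark channels at finite $M$, or decays
of on-shell superpartners~\cite{KMR}. Unlike Eq.~\eqref{width},
Eq.~\eqref{main} is not optimal. Finally, although the amplitude is exact at all
energies, we have bounded its remainder only for $\sqrt s\le2$~TeV. Since
$s=m_t^2+2p_T^2+2p_Tm_T\cosh\Delta y$, this restriction removes an event with
$p_T<75$~GeV only if the top and the jet are more than $5.6$ units of rapidity
apart.

\section{Conclusions}

We have obtained the one-loop amplitude for $ug\to tg$ with a Dirac gluino in a
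compact form that is exact in all masses. The constant vector coupling cancels,
leaving a chromomagnetic term and a remainder without quark or gluon poles. In
the heavy gluino limit only equal gluon helicities survive, and at small
momentum transfer the process is much weaker than $ud\to td$.

Unitarity of the squark mixing matrix and the momentum sum rule turn the
amplitude into a bound on the LHC rate. For a gluino above 2~TeV and squarks
above 360~GeV, the cross section is below 6~fb in the jet window proposed for
this search, for top-jet masses up to 2~TeV. The gluino-induced branching ratio
for $t\to qg$ is below $10^{-9}$ for any squark spectrum. If either process is
observed above these levels, the squark-gluino loops of this model cannot be its
source.

\end{document}
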